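\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage[unicode]{hyperref}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\Fb{\mathbb{F}}
\newcommand\Hb{\mathbb{H}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\e{\varepsilon}
\newcommand\smat[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\begin{document}

\title[A Short Proof of the Density Theorems]{A Short Proof of the Density Theorems for Exceptional Eigenvalues}
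\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Density theorem, exceptional eigenvalue, Poincar\'e series}
\subjclass[2020]{11F72 (primary); 11F30, 11L05 (secondary)}

\begin{abstract}
Using Bessel's inequality on $\SL_2(\R)$, we give a short proof of Humphries's density theorems for exceptional eigenvalues of Maa\ss{} cusp forms on $\Gamma_0(q)$, $\Gamma_1(q)$, and $\Gamma(q)$. The arithmetic inputs are the theory of newforms and the Weil bound. No trace formula, continuous spectrum, stationary phase, or analytic continuation of $L$-functions is needed. The argument also removes the dependence of the bounds on the conductor of the nebentypus.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a positive integer and let $\kappa \in \{0,1\}$. Let $\Gamma$ be one of $\Gamma_0(q)$, $\Gamma_1(q)$, and $\Gamma(q)$. In the first case, $\chi$ is a Dirichlet character modulo $q$ with $\chi(-1) = (-1)^{\kappa}$, evaluated at the lower right entry of a matrix; in the other two, $\chi$ is trivial. We write $\cA_{\kappa}(\Gamma,\chi)$ for the span of the weight $\kappa$ Maa\ss{} cusp forms on $\Gamma$ with character $\chi$, and $\cB_{\kappa}(\Gamma,\chi)$ for a basis of Hecke eigenforms. Each $f$ in this basis has Hecke eigenvalues $\lambda_f(p)$ for $p \nmid q$ and a Laplacian eigenvalue $1/4 + t_f^2$, with $t_f \in [0,\infty)$ or $it_f \in (0,1/2)$.

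An eigenvalue is exceptional if $|\lambda_f(p)| > 2$ or if $t_f$ is not real. According to the generalised Ramanujan conjecture, this never happens. A density theorem shows that it happens rarely, with a saving that grows with the size of the violation.

\subsection{Results}

We set
\[A = \begin{dcases*}
4 & if $\Gamma = \Gamma_0(q)$, \\
3 & if $\Gamma = \Gamma_1(q)$, \\
8/3 & if $\Gamma = \Gamma(q)$.
\end{dcases*}\]
Fix a finite set $\cP$ of primes not dividing $q$. For each $p \in \cP$, let $\alpha_p \in (2,p^{1/2} + p^{-1/2})$, and define $\sigma_p \in (0,1/2)$ by $\alpha_p = p^{\sigma_p} + p^{-\sigma_p}$. Implied constants may depend on $\cP$ and on $\e > 0$, whose value may change from line to line.

\begin{theorem}\label{Heckethm}
Let $\mu_p \geq 0$ satisfy $\sum_{p \in \cP} \mu_p = 1$, and put $\sigma = \sum_{p \in \cP} \mu_p \sigma_p$. Then for $T \geq 1$,
\begin{multline*}
\#\left\{f \in \cB_{\kappa}(\Gamma,\chi) : t_f \in [0,T], \ |\lambda_f(p)| \geq \alpha_p \text{ for all $p \in \cP$}\right\} \\
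\ll \vol(\Gamma \backslash \Hb)^{1 - A\sigma + \e} \left(T^2\right)^{1 - 4\sigma + \e}.
\end{multline*}
If $\sigma > 1/4$, this set is empty.
\end{theorem}

This contains \cite[Theorem 1.1]{Hum}. There Humphries obtains the same bound with $\sigma_p$ replaced by the smaller number $\log(\alpha_p/2)/\log p$, and hence with $\sigma$ replaced by some $\sigma' \leq \sigma$. For $\Gamma_0(q)$, his bound has the further factor $\min\{\dot{Q}^{4\sigma'}, \ddot{Q}^{1 - 4\sigma'}\}$, where $\dot{Q},\ddot{Q} \geq 1$ depend on $q$ and the conductor of $\chi$. This factor is at least $1$ unless $\sigma' > 1/4$, in which case there is nothing to count. The case of level one and a single prime goes back to Sarnak \cite{Sar} with the exponent $2$, and to Blomer, Buttcane, and Raulf \cite[Proposition 1]{BBR} with the exponent $4$.

\begin{theorem}\label{Laplacethm}
Let $\alpha_0 \in (0,1/2)$, let $\mu_0,\mu_p \geq 0$ satisfy $\mu_0 + \sum_{p \in \cP} \mu_p = 1$, where $\cP$ may be empty, and put $\sigma = \mu_0 \alpha_0 + \sum_{p \in \cP} \mu_p \sigma_p$. Then
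\begin{multline*}
\#\left\{f \in \cB_0(\Gamma,\chi) : it_f \in (\alpha_0,1/2), \ |\lambda_f(p)| \geq \alpha_p \text{ for all $p \in \cP$}\right\} \\
\ll \vol(\Gamma \backslash \Hb)^{1 - A\sigma + \e}.
\end{multline*}
If $\sigma > 1/4$, this set is empty.
\end{theorem}

In the same way, this contains \cite[Theorem 1.5]{Hum}. For empty $\cP$ and trivial $\chi$, Huxley \cite{Hux} had proved it with $A = 2$, and Iwaniec \cite[Theorem 11.7]{Iwa02} with $A = 4$ for $\Gamma_0(q)$. We also recover the remaining theorem of Humphries, \cite[Theorem 1.9]{Hum}.

\begin{theorem}\label{squarefreethm}
For $\Gamma = \Gamma_1(q)$ with $q$ squarefree, one may take $A = 4$ in Theorems \ref{Heckethm} and \ref{Laplacethm}.
\end{theorem}

\subsection{Idea of Proof}

The proof in \cite{Hum} rests on two forms of the Kuznetsov formula. On the spectral side, it uses an explicit orthonormal basis of oldforms, the Hecke theory of Eisenstein series, and Li's bound for $L(1,\operatorname{ad} f)$ \cite{Li}. On the geometric side, it uses stationary phase estimates for Bessel transforms and the bounds of Knightly and Li for twisted Kloosterman sums \cite{KL}. None of these is used here.

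The main point is to work on $\SL_2(\R)$ and to count each newform with $|t_f| \leq T$ about $T$ times, once in each of the weights $\kappa + 2j$ with $0 \leq j < T$. These vectors are orthonormal, and averaging over a ball of radius about $1/T$ changes them very little. By Bessel's inequality, the mean square of the $n$-th Fourier coefficients of the averaged vectors is bounded by the norm of one compactly supported Poincar\'e series. We estimate every integral in this norm by the area of its support. The factor $T$ gained from the weights makes up exactly for the oscillation that we ignore, and the Whittaker functions of large weight never have to be evaluated.

Two further estimates are needed, and we prove both. The first is a lower bound for the first Fourier coefficient, for which absolutely convergent series suffice. The second is a bound for a sum of Kloosterman sums. Here we estimate the factor containing $\chi$ in mean square rather than pointwise, and this is why $\dot{Q}$ and $\ddot{Q}$ disappear.

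Several ingredients come from earlier work. The weight $|\lambda_f(n)|^2 Y^{2|\Im t_f|}$ is combined with compactly supported Poincar\'e series by Blomer \cite{Blo}, who treats $\GL_n$ in prime level and with bounded spectral parameter; see \cite{AB,ABN} for principal congruence subgroups. Jana \cite{Jan}, using the analytic newvectors of \cite{JN}, treats the spectral aspect for $\GL_n$ in level one by means of test functions supported near the identity. He obtains the exponent $2$ and suggests stationary phase as a route to the exponent $4$. Grimmelt and Merikoski \cite{GM} use automorphic kernels on $\SL_2(\R)$ to avoid the Kuznetsov formula in counting problems. The use of the trivial bound for the ramified Kloosterman sums of $\Gamma_1(q)$ and $\Gamma(q)$ is due to Humphries, and our area bound is its archimedean analogue. The self-improving step in Lemma \ref{lowerlemma} is a version of a device of Iwaniec \cite{Iwa90}. Finally, we follow Humphries in deducing Theorem \ref{squarefreethm} from the case of $\Gamma(q)$, but we replace his twisting argument by the multiplicity argument of Sarnak and Xue \cite{SX}.

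\section{Spaces of Cusp Forms}

From now on, we let $M \mid N$, let $\chi$ be a Dirichlet character modulo $N$, and put
\[\Gamma = \Gamma_0(N) \cap \Gamma_1(M), \qquad Q = \max\left\{N, M\sqrt{N}\right\}.\]
The three cases of the introduction are $(N,M) = (q,1)$, $(q,q)$, and $(q^2,q)$. In the last case, the map $f(z) \mapsto f(z/q)$ identifies forms on $\Gamma$ with forms on $\Gamma(q)$, and the Hecke eigenbasis for $\Gamma(q)$ is defined by this identification, as in \cite{Hum}. In all three cases,
\begin{equation}\label{voleq}
NM \ll \vol(\Gamma \backslash \Hb) \ll N^{1 + \e} M, \qquad Q^4 = (NM)^A.
\end{equation}

\subsection{Newforms}

We recall the standard theory of newforms \cite{AL,Cas}; see \cite[Sections 4 and 6]{DFI} for Maa\ss{} forms. The space $\cA_{\kappa}(\Gamma,\chi)$ is the sum of the spaces $\cA_{\kappa}(\Gamma_0(N),\chi\psi)$ over the characters $\psi$ modulo $M$. It contains an orthogonal set $\cB^{\ast}$ of newforms $f$, each having a level $N_f \mid N$ and a nebentypus $\chi_f$ modulo $N_f$, such that the functions $f(dz)$ with $d \mid N/N_f$ form a basis. Each newform thus shares its eigenvalues with at most $\tau(N)$ members of $\cB_{\kappa}(\Gamma,\chi)$, and it suffices to count newforms.

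For every $m \geq 1$, a newform satisfies
\begin{equation}\label{Heckeeq}
\lambda_f(m) f(z) = \frac{1}{\sqrt{m}} \sum_{ad = m} \chi_f(a) \sum_{b = 0}^{d - 1} f\left(\frac{az + b}{d}\right).
\end{equation}
The function $\lambda_f$ is multiplicative, and for $p \nmid N$ and $j \geq 1$,
\begin{equation}\label{recurrenceeq}
\lambda_f(p^{j + 1}) = \lambda_f(p) \lambda_f(p^j) - \chi_f(p) \lambda_f(p^{j - 1}), \qquad \overline{\lambda_f(p)} = \overline{\chi_f}(p) \lambda_f(p).
\end{equation}
Taking suprema over $z$ in \eqref{Heckeeq} gives, for every prime $p$,
\begin{equation}\label{trivialeq}
|\lambda_f(p^j)| \leq 2p^{j/2}.
\end{equation}
If $p \nmid N$ and $|\lambda_f(p)| = \rho + \rho^{-1}$ with $\rho \geq 1$, then \eqref{recurrenceeq} gives
\begin{equation}\label{growtheq}
|\lambda_f(p^j)| = \rho^j + \rho^{j - 2} + \cdots + \rho^{-j} \geq \rho^j.
\end{equation}

\subsection{Raising and Averaging}

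Fix a Haar measure on $G = \SL_2(\R)$. Let $L^2(\Gamma \backslash G,\chi)$ be the space of functions with $F(\gamma g) = \chi(\gamma) F(g)$ for $\gamma \in \Gamma$, where $\|F\|^2$ is the \emph{mean value} of $|F|^2$ on $\Gamma \backslash G$. The Lie algebra of $G$ acts by right derivatives, which are skew-symmetric. We put
\[L_1 = \smat{1}{0}{0}{-1}, \quad L_2 = \smat{0}{1}{1}{0}, \quad L_3 = \smat{0}{1}{-1}{0}, \quad \Delta = -\tfrac{1}{4}(L_1^2 + L_2^2 - L_3^2).\]
As usual, we identify a Maa\ss{} cusp form $f$ of weight $k \in \Z$ and spectral parameter $t$ with the function $F$ on $G$ for which
\[L_3 F = ikF, \qquad F(g_z) = f(z), \quad \text{where } g_{x + iy} = y^{-1/2} \smat{y}{x}{0}{1}.\]
Then $\Delta F = (1/4 + t^2) F$, and $F$ and its derivatives are bounded.

The operator $R = (L_1 + iL_2)/2$ raises the weight by $2$. Its adjoint satisfies $R^{\ast} R = \Delta - L_3^2/4 - iL_3/2$, which acts on $F$ by the scalar $(k + 1)^2/4 + t^2$. This is positive for $k \geq 0$, so $R$ preserves nonvanishing and orthogonality. Forms of distinct weights are orthogonal, and so the functions
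\[F_{f,j} = R^j f/\|R^j f\| \qquad (f \in \cB^{\ast}, \ j \geq 0)\]
are orthonormal.

Let $T \geq 1$, and let $B = \{\exp L : |L| \leq \delta/T\} \subset G$, where $|L|$ is the Hilbert--Schmidt norm and $\delta > 0$ is a sufficiently small absolute constant. Then $\vol(B) \asymp T^{-3}$, and $B$ is stable under inversion and under conjugation by $\SO(2)$. We put
\[\beta = \frac{1_B}{\vol(B)}, \qquad (F \ast \beta)(g) = \int_G F(gh) \beta(h) \, dh.\]
For small $\delta$, we have that
\begin{equation}\label{kerneleq}
0 \leq \beta \ast \beta \ll T^3, \qquad (\beta \ast \beta)(g) = 0 \quad \text{unless } |g - I| \leq \frac{1}{2T}.
\end{equation}

\begin{lemma}\label{averagelemma}
Let $f \in \cB^{\ast}$ with $|t_f| \leq T$, and let $0 \leq j < T$. Then $F_{f,j} \ast \beta$ is a cusp form on $\Gamma_0(N)$ with character $\chi_f$, weight $\kappa + 2j \leq 3T$, spectral parameter $t_f$, and norm in $[1/2,1]$. There is a function $W_{f,j}$ on $\R \setminus \{0\}$ such that
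\begin{equation}\label{Fouriereq}
(F_{f,j} \ast \beta)(g_{x + iy}) = \sum_{m \neq 0} \frac{\lambda_f(|m|)}{\sqrt{|m|}} W_{f,j}(my) e(mx).
\end{equation}
\end{lemma}

\begin{proof}
Write $F = F_{f,j}$ and $k = \kappa + 2j$. Convolution with $\beta$ commutes with left translations, with $\Delta$, and with right translations by $\SO(2)$, so $F \ast \beta$ is a cusp form of the stated type. As
\[\sum_{i = 1}^{3} \|L_i F\|^2 = \langle (4\Delta - 2L_3^2) F, F \rangle = 1 + 4t_f^2 + 2k^2 \ll T^2,\]
we have that $\|F(\,\cdot \exp L) - F\| \leq \|LF\| \leq 1/2$ for $|L| \leq \delta/T$ and small $\delta$. Hence $\|F \ast \beta - F\| \leq 1/2$, while $\|F \ast \beta\| \leq 1$ trivially.

The right-hand side of \eqref{Heckeeq} is a combination of left translations, which commute with $R$ and with convolution, so \eqref{Heckeeq} also holds for $z \mapsto (F \ast \beta)(g_z)$. Let $w_m(y)$ be the $m$-th Fourier coefficient of this function. Comparing coefficients of $e(\pm x)$ gives $\lambda_f(m) w_{\pm 1}(y) = \sqrt{m} \, w_{\pm m}(y/m)$, which is \eqref{Fouriereq} with $W_{f,j}(\pm y) = w_{\pm 1}(y)$.
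\end{proof}

\section{Lower Bounds for Fourier Coefficients}

We show that $W_{f,j}$ is not too small. All that we use about its shape is the following consequence of its differential equation.

\begin{lemma}\label{decaylemma}
Let $w(y) e(\xi x)$, with $\xi \neq 0$, be a term in the Fourier expansion of a cusp form of weight $k$ and spectral parameter $t$, where $|k| \leq 3T$ and $|t| \leq T$. Then for $y_0 \geq T/|\xi|$ and $0 \leq s \leq 3$,
\[\int_{2y_0}^{\infty} |w(y)|^2 y^{s - 2} \, dy \ll \int_{y_0}^{2y_0} |w(y)|^2 y^{s - 2} \, dy.\]
\end{lemma}

\begin{proof}
The eigenvalue equation reads
\[w'' = \left(4\pi^2 \xi^2 - \frac{2\pi k \xi}{y} - \frac{1/4 + t^2}{y^2}\right) w.\]
For $y \geq y_0$, the bracket is at least $(4\pi^2 - 6\pi - 5/4) \xi^2 \geq \xi^2$. So $v = |w|^2$ satisfies $v'' \geq \xi^2 v$, which says that $(v' + |\xi| v) e^{-|\xi| y}$ is nondecreasing. As $v$ is bounded, this function is never positive. Thus $v' \leq -v/y_0$ on $[y_0,\infty)$. It follows that the left-hand side is $\ll v(2y_0) y_0^{s - 1}$ and the right-hand side is $\gg v(2y_0) y_0^{s - 1}$.
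\end{proof}

\begin{lemma}[{Cf.~\cite{Iwa90}}]\label{lowerlemma}
For $f$ and $j$ as in Lemma \ref{averagelemma},
\[\int_{|y| \leq 2T} |W_{f,j}(y)|^2 \, \frac{dy}{|y|} \gg (NT)^{-\e}.\]
\end{lemma}

\begin{proof}
Put $F = F_{f,j} \ast \beta$, $H = NT$, and $\hgt(z) = \max_{\gamma \in \SL_2(\Z)} \Im(\gamma z)$. Let $\nu$ be $|F(g_z)|^2$ times the hyperbolic probability measure on $\Gamma_0(N) \backslash \Hb$, so that $\nu$ has total mass in $[1/4,1]$.

We first locate this mass. On $y > 1$, the distribution of $\hgt$ under $\nu$ has density proportional to
\[\frac{1}{y^2} \int_{0}^{N} \sum_{\gamma \in \Gamma_0(N) \backslash \SL_2(\Z)} |F(\gamma g_{x + iy})|^2 \, dx,\]
the integrand having period $1$. Each $F(\gamma g_z)$ is a cusp form on $\Gamma(N)$, so its frequencies satisfy $|\xi| \geq 1/N$. By Parseval's identity and Lemma \ref{decaylemma} with $y_0 = H$, we have that $\int_{\hgt > 2H} \hgt^s \, d\nu \ll H^s \nu\{\hgt \leq 2H\}$ for $0 \leq s \leq 3$. Consequently,
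\begin{equation}\label{masseq}
\nu\{\hgt \leq 2H\} \gg 1, \qquad \int \hgt^s \, d\nu \ll H^3.
\end{equation}

Next, for $1 < s \leq 3$, let $E(z,s) = \sum_{\gamma \in \Gamma_{\infty} \backslash \Gamma_0(N)} \Im(\gamma z)^s$ and
\[D(s) = \sum_{m = 1}^{\infty} \frac{|\lambda_f(m)|^2}{m^s}, \qquad J(s) = \int_{-\infty}^{\infty} |W_{f,j}(y)|^2 |y|^{s - 2} \, dy.\]
By \eqref{Fouriereq} and unfolding, in which all terms are nonnegative,
\[D(s) J(s) = \int_{0}^{\infty} \int_{0}^{1} |F(g_z)|^2 y^{s - 2} \, dx \, dy = \vol(\Gamma_0(N) \backslash \Hb) \int E(z,s) \, d\nu(z).\]
To estimate $E(z,s)$, write $z = \gamma w$ with $\gamma \in \SL_2(\Z)$ and $w$ in the standard fundamental domain, and let $h = \Im(w) = \hgt(z)$. Then
\[2 E(z,s) \sum_{(m,N) = 1} \frac{1}{m^{2s}} = \sum_{(c,d) \in \Omega \setminus \{0\}} \frac{h^s}{|cw + d|^{2s}},\]
where $\Omega = \{(c,d) \gamma : N \mid c, \ (d,N) = 1\}$ is a union of $\varphi(N)$ cosets of $N\Z^2$. We always have $|cw + d|^2 \gg c^2 + d^2$. On the other hand, each coset has $\lceil h \rceil$ points in $[1,N] \times [1,N\lceil h \rceil]$, and at these $|cw + d| \ll Nh$. Therefore
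\[\varphi(N) N^{-2s} h^{1 - s} \ll E(z,s) \ll_s h^s.\]
Since $\varphi(N) \vol(\Gamma_0(N) \backslash \Hb) \asymp N^2$, we deduce from \eqref{masseq} that
\begin{equation}\label{RSeq}
H^{3(1 - s)} \ll D(s) J(s) \ll_s H^5.
\end{equation}

By Lemma \ref{decaylemma} with $\xi = \pm 1$ and $y_0 = T$, a positive proportion of $J(s)$ comes from $|y| \leq 2T$. Hence
\begin{equation}\label{Jeq}
J(3) \ll T^2 J(s), \qquad J(s) \ll T^{s - 1} \int_{|y| \leq 2T} |W_{f,j}(y)|^2 \, \frac{dy}{|y|}.
\end{equation}
By \eqref{trivialeq}, we may write $D(s) = \prod_p (1 + x_p(s))$ with
\[x_p(s) = \sum_{i = 1}^{\infty} \frac{|\lambda_f(p^i)|^2}{p^{is}} \leq \frac{4}{p^{s - 1} - 1}.\]
In particular, $D(3) \ll 1$. So \eqref{RSeq} gives $J(3) \gg H^{-6}$, then \eqref{Jeq} gives $J(s) \gg H^{-8}$, and then \eqref{RSeq} gives $D(s) \ll_s H^{13}$.

This crude bound improves itself. Fix $0 < \e < 1$. For $p$ large in terms of $\e$, we have that $x_p(1 + \e) \leq 1$ and $p^{-\e} \leq \e/2$, so that
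\[\log(1 + x_p(1 + 2\e)) \leq p^{-\e} x_p(1 + \e) \leq \e \log(1 + x_p(1 + \e)).\]
The other primes contribute a bounded factor, so $D(1 + 2\e) \ll D(1 + \e)^{\e} \ll H^{13\e}$. Now \eqref{RSeq} gives $J(1 + 2\e) \gg H^{-19\e}$, and the second bound in \eqref{Jeq} completes the proof.
\end{proof}

\section{Bounds for Kloosterman Sums on Average}

For a positive multiple $c$ of $N$, the Kloosterman sum attached to $(\Gamma,\chi)$ is
\[S(n;c) = \sum_{\substack{d \in (\Z/c\Z)^{\times} \\ d \equiv 1 \ (\mathrm{mod}\ M)}} \overline{\chi}(d) e\left(\frac{n(d + \overline{d})}{c}\right).\]
We use the Weil bound \cite[Corollary 11.12]{IK} only for sums without a character:
\begin{equation}\label{Weileq}
\Bigg|\sum_{d \in (\Z/m\Z)^{\times}} e\left(\frac{a(d + \overline{d})}{m}\right)\Bigg| \leq \tau(m) \sqrt{(a,m) m}.
\end{equation}

\begin{lemma}\label{Kloostermanlemma}
For $C > 0$ and a nonzero integer $n$ coprime to $N$,
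\[\sum_{\substack{c \leq C \\ N \mid c}} \frac{|S(n;c)|}{c} \ll (|n| C)^{\e} \left(1 + \frac{\sqrt{C}}{Q}\right).\]
\end{lemma}

\begin{proof}
We may assume that $C \geq N$. Write $c = rm$ with $N \mid r \mid N^{\infty}$ and $(m,N) = 1$. There are at most $C^{\e} \prod_{p \mid N} (1 - p^{-\e})^{-1} \ll C^{2\e}$ values of $r$, so we may fix one. By the Chinese remainder theorem, $S(n;rm)$ is the product of $S(n\overline{m};r)$ and the sum in \eqref{Weileq} with $a = n\overline{r}$. By the Cauchy--Schwarz inequality, the square of the contribution of $r$ is at most
\[\sum_{m \leq C} \frac{\tau(m)^2 (n,m)}{m} \cdot \sum_{\substack{m \leq C/r \\ (m,N) = 1}} \frac{|S(n\overline{m};r)|^2}{r^2}.\]
The first sum is $\ll (|n|C)^{\e}$. The second is at most $C/(NM^2)$ by the trivial bound $|S(u;r)| \leq r/M$, which settles the case $Q = M\sqrt{N}$.

For the case $Q = N$, note that $n\overline{m}$ falls in each class modulo $r$ at most $1 + C/r^2 \leq 1 + C/N^2$ times. It therefore suffices to show that $\sum_{u \bmod r} |S(u;r)|^2 \ll r^{2 + \e}$. By orthogonality, this sum is at most $r$ times the number of pairs of units with $d_1 + \overline{d_1} \equiv d_2 + \overline{d_2}$, or equivalently with
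\[(d_1 \overline{d_2} - 1)(d_1 d_2 - 1) \equiv 0 \pmod{r}.\]
There are at most $\sum_{a \bmod r} (a,r) \leq r\tau(r)$ possibilities for the two factors. These determine $d_1^2$, which leaves at most $2\tau(r)$ choices of $d_1$, and then they determine $d_2$.
\end{proof}

\section{Upper Bounds for Fourier Coefficients}

The next lemma takes the place of the Kuznetsov formula. It holds for any orthonormal family.

\begin{lemma}\label{Bessellemma}
Let $(F_i)$ be orthonormal in $L^2(\Gamma \backslash G,\chi)$. For $n \in \Z$ and $y > 0$,
\begin{multline*}
\sum_i \left|\int_{0}^{1} (F_i \ast \beta)(g_{x + iy}) e(-nx) \, dx\right|^2 \\
\ll \vol(\Gamma \backslash \Hb) \, y \Bigg(T^2 + T \sum_{\pm} \sum_{\substack{c \leq 1/(Ty) \\ N \mid c}} \frac{|S(\pm n;c)|}{c}\Bigg).
\end{multline*}
\end{lemma}

\begin{proof}
Denote the integral on the left by $\Lambda(F_i)$. By unfolding, $\Lambda(F) = \int_{\Gamma \backslash G} F \overline{P} \, dg$ for every $F \in L^2(\Gamma \backslash G,\chi)$, where
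\[P(g) = \sum_{\gamma \in \Gamma} \overline{\chi}(\gamma) \int_{0}^{1} \beta(g_{x + iy}^{-1} \gamma g) e(nx) \, dx\]
is bounded and compactly supported modulo $\Gamma$. By Bessel's inequality, $\sum_i |\Lambda(F_i)|^2$ is at most $\vol(\Gamma \backslash G) \asymp \vol(\Gamma \backslash \Hb)$ times
\[\Lambda(P) = \sum_{\gamma \in \Gamma} \overline{\chi}(\gamma) \int_{0}^{1} \int_{0}^{1} (\beta \ast \beta)(g_{x + iy}^{-1} \gamma g_{x' + iy}) e(n(x - x')) \, dx \, dx'.\]
For $\gamma = \pm \smat{1}{b}{0}{1}$, the argument of $\beta \ast \beta$ has upper right entry $\pm (b + x' - x)/y$. By \eqref{kerneleq}, these terms together contribute $\ll T^3 \cdot y/T = yT^2$.

For $\gamma = \smat{a}{b}{c}{d}$ with $c \neq 0$, we have that
\[g_{x + iy}^{-1} \gamma g_{x' + iy} = \begin{pmatrix} u & (uv - 1)/(cy) \\ cy & v \end{pmatrix}, \qquad u = a - cx, \quad v = d + cx',\]
and $x - x' = (a + d - u - v)/c$. For given $c$, the double cosets under $\smat{1}{\Z}{0}{1}$ are indexed by the units $d$ modulo $c$ with $d \equiv 1 \pmod{M}$, and $a \equiv \overline{d} \pmod{c}$. Summing over a double coset extends the integral to $\R^2$. So the terms with this $c$ contribute
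\[\frac{S(\pm n;|c|)}{c^2} \iint_{\R^2} (\beta \ast \beta)\begin{pmatrix} u & (uv - 1)/(cy) \\ cy & v \end{pmatrix} e\left(-\frac{n(u + v)}{c}\right) \, du \, dv,\]
where $\pm$ is the sign of $c$. By \eqref{kerneleq}, the integrand is $\ll T^3$ and vanishes unless
\[|c| y \leq \frac{1}{2T}, \qquad |u - 1| \leq \frac{1}{2T}, \qquad |uv - 1| \leq \frac{|c| y}{2T}.\]
As $u \geq 1/2$ here, this region has area $\ll |c| y/T^2$. The contribution of $c$ is therefore $\ll yT |S(\pm n;|c|)|/|c|$.
\end{proof}

\section{The Density Theorems for Hecke and Laplacian Eigenvalues}

Both theorems follow from one mean value estimate. We write $\theta_f = |\Im t_f|$.

\begin{proposition}\label{meanprop}
Let $n \geq 1$ be coprime to $N$, and suppose that either
\begin{enumerate}
\item $T \geq 1$, $Y = 1$, and $\cF = \{f \in \cB^{\ast} : t_f \in [0,T]\}$, or
\item $\kappa = 0$, $T = 1$, $Y \geq 1$, and $\cF = \{f \in \cB^{\ast} : it_f \in (0,1/2)\}$.
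\end{enumerate}
Then
\[\sum_{f \in \cF} |\lambda_f(n)|^2 Y^{2\theta_f} \ll (NTnY)^{\e} NM \left(T^2 + \frac{\sqrt{nY}}{Q}\right).\]
\end{proposition}

\begin{proof}
For $f \in \cF$, $0 \leq j < T$, and $u \neq 0$, we have that
\begin{equation}\label{dilationeq}
|W_{f,j}(u/Y)|^2 \geq Y^{2\theta_f - 1} |W_{f,j}(u)|^2.
\end{equation}
This is trivial in case (1). In case (2), the weight is $0$, so on each half-line $W_{f,0}(u)$ is a multiple of $|u|^{1/2} K_{\theta_f}(2\pi |u|)$. Then \eqref{dilationeq} holds because $u^{\theta} K_{\theta}(u)$ has the negative derivative $-u^{\theta} K_{\theta - 1}(u)$.

Let $0 < u \leq 2T$. We apply Lemma \ref{Bessellemma} to the family $F_{f,j}$, with the frequencies $\pm n$ and with $y = u/(nY)$, and multiply by $nY$. We use \eqref{Fouriereq} and \eqref{dilationeq} on the left, and \eqref{voleq} and Lemma \ref{Kloostermanlemma} with $C = nY/(Tu)$ on the right. This gives
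\[\sum_{f \in \cF} |\lambda_f(n)|^2 Y^{2\theta_f} \sum_{0 \leq j < T} |W_{f,j}(\pm u)|^2 \ll \left(\frac{NTnY}{u}\right)^{\e} NM \left(T^2 u + \frac{\sqrt{nYTu}}{Q}\right).\]
Now take $\e < 1/4$, sum over both signs, and integrate over $0 < u \leq 2T$ against $du/u$. The right-hand side becomes $\ll (NnY)^{\e} NMT (T^2 + \sqrt{nY}/Q)$. On the left, there are at least $T$ values of $j$, and each gives an integral $\gg (NT)^{-\e}$ by Lemma \ref{lowerlemma}. Dividing by $T$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Heckethm} and \ref{Laplacethm}]
Put $\mu_0 = 0$ for Theorem \ref{Heckethm} and $T = 1$ for Theorem \ref{Laplacethm}. Given $X \geq 1$, let
\[Y = X^{\mu_0}, \qquad n = \prod_{p \in \cP} p^{\lfloor \mu_p \log X/\log p \rfloor},\]
so that $nY \leq X$. By \eqref{growtheq}, each newform to be counted satisfies
\[|\lambda_f(n)|^2 Y^{2\theta_f} \geq X^{2\sigma} \prod_{p \in \cP} p^{-1}.\]
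As $\tau(N) \ll N^{\e}$, Proposition \ref{meanprop} shows that the cardinality in either theorem is
\[\ll (NTX)^{\e} X^{-2\sigma} NM \left(T^2 + \frac{\sqrt{X}}{Q}\right).\]
If $\sigma > 1/4$ and $\e$ is small, this tends to $0$ as $X \to \infty$, so the set is empty. Otherwise, we choose $X = Q^2 T^4$. By \eqref{voleq}, we then have $X^{-2\sigma} = (NM)^{-A\sigma} (T^2)^{-4\sigma}$, and both theorems follow.
\end{proof}

\section{Improving the Exponent in Squarefree Level via Multiplicities}

We use one fact from the character table of $\SL_2(\Fb_{\ell})$ for a prime $\ell$; see \cite[Section 5.2]{FH}, the case $\SL_2(\Fb_2) \cong S_3$ being immediate. Let $U$ be the upper triangular unipotent subgroup. A nontrivial irreducible representation $\pi$ has $\dim \pi \geq (\ell - 1)/2$ and $\dim \pi^U \leq 2$, and so
\begin{equation}\label{multiplicityeq}
\dim \pi^U \leq \frac{8}{\ell} \dim \pi.
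\end{equation}

\begin{proof}[Proof of Theorem \ref{squarefreethm}]
We may assume that $\sigma \leq 1/4$, and we again put $T = 1$ for Theorem \ref{Laplacethm}. We first express $|\lambda_f(p)|$ through an operator that commutes with $\SL_2(\Z)$. For $p \in \cP$, let $\Sigma_q$ be the set of $h \in \SL_2(\Q)$ with $ph$ integral and $h \equiv I \pmod{q}$. For $F \in \cA_{\kappa}(\Gamma(q),1)$, define
\[(\Theta_p F)(g) = \frac{1}{p} \sum_{h \in \Gamma(q) \backslash \Sigma_q} F(hg).\]
Conjugation by $\SL_2(\Z)$ preserves $\Gamma(q)$ and $\Sigma_q$, so $\Theta_p$ commutes with left translation by $\SL_2(\Z)$. As $\SL_2(\Z) \to \SL_2(\Z/q\Z)$ is onto, we may take as representatives
\[h = \gamma_a \cdot \frac{1}{p} \begin{pmatrix} a & qb \\ 0 & d \end{pmatrix}, \qquad ad = p^2, \quad 0 \leq b < d,\]
where $\gamma_a \in \SL_2(\Z)$ is congruent to $\operatorname{diag}(p/a,a/p)$ modulo $q$. The same representatives serve for each $q_1 \mid q$, so $\Theta_p$ restricts to the corresponding operator for $\Gamma(q_1)$. On a member $f$ of the basis for $\Gamma_1(q)$ or for $\Gamma(q_1)$, the matrix $\gamma_a$ acts by $\chi_f(a) \overline{\chi_f}(p)$. By \eqref{Heckeeq} and \eqref{recurrenceeq}, $\Theta_p$ thus acts by $\overline{\chi_f}(p) \lambda_f(p^2) = |\lambda_f(p)|^2 - 1$.

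Let $V$ be the span of the forms counted for $\Gamma(q)$. It is a sum of joint eigenspaces of $\Delta$ and the $\Theta_p$, and hence a representation of $\SL_2(\Z/q\Z) = \prod_{\ell \mid q} \SL_2(\Fb_{\ell})$. The counts for $\Gamma_1(q)$ and $\Gamma(q_1)$ are the dimensions of the fixed spaces $V^{\Gamma_1(q)}$ and $V^{\Gamma(q_1)}$.

Decompose $V$ into irreducible summands $\bigotimes_{\ell \mid q} \pi_{\ell}$. Each lies in $V^{\Gamma(q_1)}$, where $q_1$ is the product of those $\ell$ for which $\pi_{\ell}$ is nontrivial, and its $\Gamma_1(q)$-fixed space is $\bigotimes_{\ell \mid q} \pi_{\ell}^U$. By \eqref{multiplicityeq} and the bound already proved for $\Gamma(q_1)$,
\[\dim V^{\Gamma_1(q)} \leq \sum_{q_1 \mid q} \frac{8^{\omega(q_1)}}{q_1} \dim V^{\Gamma(q_1)} \ll \sum_{q_1 \mid q} (q_1 T)^{2 - 8\sigma + \e} \ll \left(q^2 T^2\right)^{1 - 4\sigma + \e}.\]
Since $\vol(\Gamma_1(q) \backslash \Hb) \asymp q^2$, this is the required bound.
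\end{proof}

\end{document}
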